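\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{natbib,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\epsilon}{\varepsilon}

\title{Safe Delegation to a Misperceived AI:\\Deferral, Delayed Feedback, and Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can an AI agent serve its user well no matter what she believes about its alignment? We study repeated delegation by a strategic user whose attention is costly and hidden. We prove three results. First, in a simple environment, every protocol that reveals the AI's proposal just before or just after the user's own decision has regret linear in the number of tasks $T$. Second, delaying this feedback suffices. One protocol, which uses no money, has regret $\tilde O(T^{2/3})$ for every belief about the AI, provided that the user knows her own tastes and sometimes finds attention worthwhile. Third, for a fixed AI and a fixed private attention cost, the optimal regret is $\min\{T^{2/3},\max\{T/W,\sqrt T\}\}$ up to a logarithmic factor, where $W$ is the amount of utility that the protocol may waste. The rate that is optimal for an obedient user is therefore attainable under arbitrary misperception, but only by an AI that deliberately degrades its service.
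\end{abstract}

\section{Introduction}

People hand decisions to AI agents to save attention. This pays off when the agent chooses roughly what its user would have chosen after studying the problem. \citet{HSX} show experimentally that people misjudge how often this happens. Their predictions of an AI's choices lean toward the average human choice (\emph{anthropomorphic projection}) and toward their own choice (\emph{self-projection}). In the accompanying model, such users delegate too much and can be worse off than with no AI. That paper ends with three questions: whether the misperception persists, how it can be corrected, and how an AI should be designed for such users, in particular whether it should sometimes defer to them.

The obvious remedy is a test. The AI returns some tasks to the user, compares her decisions with its own, and takes over only if they agree well enough. But only the user can supply the standard of comparison. A user who trusts the AI sees the test as an obstacle. She can skip the effort of deciding, or shade her decisions so that the AI looks better. She does so in her own perceived interest, and the designer knows neither her beliefs nor whether she paid attention.

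This paper studies the resulting design problem for arbitrary beliefs about the AI. We measure a protocol by its \emph{regret}: the user's true cost over $T$ tasks, minus the cost to a user who understands the AI perfectly and delegates at will.

Our first result is that prompt feedback fails (Theorem~\ref{thm:prompt}). It is not surprising that a trusting user approves proposals without checking them. We show that making her decide first, and then showing her the AI's proposal, does not solve the problem. In an environment with four actions, every protocol of either kind has regret at least $T/1600$, whatever rewards and penalties it uses. A user who can see that the AI is failing the test, and who remains sure that the AI is good, will corrupt the test.

Our second result is that delayed feedback succeeds (Theorem~\ref{thm:menu}). The AI defers a batch of tasks and hides its proposals until the batch is over. The user then chooses how to delegate from a menu that excludes only those options that the data show to be inferior. This protocol has regret $\tilde O(T^{2/3})$ for every belief, optimistic or pessimistic. It allows general losses, private and varying attention costs, and any finite set of ways to personalize the AI. The exponent is optimal even for a user who follows instructions.

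Our third result concerns the basic choice between one fixed AI and a user with a fixed private attention cost (Theorem~\ref{thm:frontier}). Here regret $O(\sqrt{T\ln T})$ is attainable, and order $\sqrt T$ is unavoidable even for an obedient user. Reaching this rate requires pure waste, such as needless delay, imposed on a user whose beliefs are correct and whose AI is good. We determine the whole trade-off between regret and waste, up to a logarithmic factor.

None of the positive results requires the user to change her mind. The protocols do rely on her knowing her own tastes, at least approximately, and on attention being worthwhile on some tasks. We show that neither condition can be dropped.

\subsection{Related Literature}

Besides \citet{HSX}, evidence that people mispredict AI comes from \citet{Vafa} and \citet{DR}. \citet{Huang} analyze how overestimating an AI changes delegation and verification. \citet{Bucinca} find experimentally that interventions such as making people decide first reduce over-reliance, and \citet{Noti} design a system that advises selectively. \citet{Athey} observe that a good AI weakens the incentive for human effort. We add guarantees that hold for all beliefs, together with lower bounds that hold for all protocols.

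Much of the theory of AI delegation takes the user's beliefs to be correct. \citet{Greenwood} design a delegate for a user who knows its performance. \citet{FL} and \citet{BKM} guard against an AI that may misbehave. Assistance games \citep{CIRL} and the oversight game of \citet{Tong} assume a common prior. \citet{Ananthakrishnan} remove the prior by prescribing learning algorithms for the two players. The closest results in mechanism design are those of \citet{Camara} and \citet{Collina}, who replace the common prior with an agent who learns from feedback and satisfies a no-regret condition. Our user need not learn at all, and she supplies the designer's only data. As in \citet{EP}, her model may exclude the truth.

Several of our tools are borrowed. Review phases are due to \citet{Radner}. That delaying information can relax incentive constraints was shown by \citet{AMP} and \citet{Fuchs}. We use quotas as in \citet{JS} and elicitation in the manner of \citet{BDM}. Our fees, and the proof that they are necessary, use the screening logic of \citet{Myerson} with burned utility in place of money \citep{HR}. The statistical lower bounds are of the kind familiar from label-efficient prediction \citep{CLS}, and a gap between $\sqrt T$ and $T^{2/3}$ caused by incentives also arises in bandit auctions \citep{BSS,DK}. What is new, to our knowledge, is the impossibility of prompt feedback, the guarantee for arbitrary beliefs with hidden attention, and the trade-off between regret and waste.

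\section{Theoretical Framework}

\subsection{A Model of Repeated Delegation}

A user faces one task in each period $t=1,\dots,T$. Task $t$ is a pair $(x_t,a_t)$, drawn independently from a law $P$. The AI sees the signal $x_t$. The user's ideal action is $a_t\in A$, where $A$ is a compact metric space. Action $z$ causes a loss $\ell(z,a_t)\in[0,1]$. We assume that $\ell$ is continuous, that $\ell(a,a)=0$, and that for some constant $M$,
\begin{equation}\label{eq:reg}
|\ell(z,a)-\ell(z,a')|\le M\sqrt{\ell(a',a)}\qquad\text{for all }z,a,a'\in A.
\end{equation}
This holds for quadratic loss on $[0,1]$, for any metric bounded by one, and for any finite $A$ on which every mistake has a positive loss. The AI has a finite set $\Pi$ of \emph{rules} that map signals to actions. Under a law $Q$, rule $\pi$ has expected loss $L_\pi(Q)=\E_Q[\ell(\pi(x),a)]$. When there is one rule we write $L(Q)$.

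In each period the user privately observes an attention cost $c_t\in[0,1]$, drawn from a distribution $G$ independently of everything else. If she \emph{attends}, she pays $c_t$ and learns $a_t$. Otherwise she learns neither $a_t$ nor her loss. Let $p$ be the marginal law of $a_t$, and let $\sigma=\min_z\E_p[\ell(z,a)]$ be the loss of her best default action. Handling task $t$ herself thus costs $u_t=\min\{c_t,\sigma\}$.

The user knows $G$ and $p$. Let $\Q(p)$ be the set of all laws of $(x,a)$ whose second marginal is $p$. A \emph{belief} is any probability distribution over $\Q(p)$. It need not put any weight on $P$ or on laws close to $P$. The designer knows $\ell$, $\Pi$ and $T$, but not $P$, $G$, $p$ or the belief.

\paragraph{Projection as a special case.} In \citet{HSX}, a user of type $\theta$ has ideal action $\omega+\theta$ in problem $\omega$, and the AI chooses $\omega+b(\omega)$. She is certain that it chooses $\omega+rb(\omega)+\rho\theta$. For every $r$ and $\rho$, this belief has the correct marginal for her ideal action. Our framework therefore contains their model with perfectly informative attention, once the Gaussian variables are replaced by bounded ones.

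\subsection{Protocols}

The designer commits to a possibly randomized \emph{protocol}. Messages may be exchanged at date 0, before the first task. Each period then has three stages.
\begin{enumerate}[itemsep=0pt]
\item The AI sees $x_t$, the user sees $c_t$, and they exchange messages. The protocol either \emph{closes} the task by taking an action at once, or \emph{opens} it.
\item If the task is open, the user privately decides whether to attend. They exchange messages again, and the protocol takes an action.
\item The protocol may send further messages.
\end{enumerate}
The protocol may also impose \emph{friction}, a nonnegative cost such as a delay. There is no money. The user's cost is the sum of her losses, attention costs and friction. We write $z_t$ for the action taken and $N$ for the number of tasks to which she attends. The protocol has the final say over $z_t$; Section~\ref{sec:robust} relaxes this.

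A task is \emph{deferred} if it is opened and the protocol takes whatever action the user enters. A protocol is \emph{prompt} if, whenever it opens task $t$, it reveals $x_t$ by the end of period $t$. A protocol may designate dates between periods as \emph{reviews}, provided that its later conduct does not depend on anything that is hidden from the user at the review.

\subsection{Behavior and Regret}

Throughout, $\epsilon=T^{-3}$, and $T$ exceeds both $M^2$ and an absolute constant. The letter $C$ and the notation $O(\cdot)$ refer to absolute constants.

A user is \emph{rational} if, at date 0 and at each review, she holds some belief, adopts a possibly randomized plan whose expected remaining cost under that belief is within $\epsilon$ of the infimum, and follows it until the next review. This includes every sequentially rational Bayesian. It also includes users who revise their beliefs at reviews in any other way. Our upper bounds hold for all rational users.

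A user is \emph{dogmatic} if she is certain of one law $Q$ and follows one strategy that is within $\epsilon$ of optimal under $Q$ at date 0 and at the start of every period. Our lower bounds use only dogmatic users. They hold even if the designer may select among such strategies.

A user who knew $P$ and could delegate at will would use the best rule whenever its loss is below $u_t$. We therefore define
\[
\text{regret}=\E_P[\text{total cost}]-T\cdot\E\Big[\min\big\{c_t,\ \sigma,\ \min_{\pi\in\Pi}L_\pi(P)\big\}\Big].
\]

The following example shows that misperception can persist indefinitely.

\begin{example}\label{ex:binary}
In the \emph{binary environment}, signals and actions lie in $\{0,1\}$, every mistake costs 1, and the only rule is $\pi(x)=x$. Under $P_\eta$, the signal is a fair coin and, given either signal, $a\ne x$ with probability $\eta$. Thus $\sigma=1/2$ and $L(P_\eta)=\eta$.

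Consider a dogmatic user with a constant cost $c<1/2$ and belief $P_\eta$, where $\eta<c/2$. Suppose the protocol always shows $x_t$ before she decides whether to attend. Instead of attending, she could draw a stand-in for $a_t$ from her belief given $x_t$, and act on it. This leaves the law of all messages unchanged and saves $c$. It affects her loss only if the stand-in differs from $a_t$, which has probability at most $2\eta$. Hence she attends at all with probability at most $\epsilon/(c-2\eta)$. This probability is the same under the truth $P_{1/2}$, because the signals have the same law. So, with probability $1-o(1)$, she never sees evidence against her belief, and her regret is at least $(1/2-c)T-o(1)$.
\end{example}

\section{Protocol Design}

\subsection{Overview}

Our two protocols rest on the same three ideas.

First, the test is \emph{blind}. During a test the user sees only her own costs and ideal actions, whose law she knows. Her conduct in the test therefore has the same distribution under her belief as under the truth. If she expects to be honest, then she is honest.

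Second, the test only removes options that are \emph{statistically dominated}. Whichever law is true, an honest test is very unlikely to remove an option that is better than those it leaves. So she expects almost no gain from manipulation, whatever her belief. Manipulation has a real cost, because her entries are carried out.

Third, since the gain from manipulation is tiny, tiny incentives suffice to elicit what she knows about her own costs.

Fix any action $d\in A$ as a yardstick, and let $\lambda=\E_p[\ell(d,a)]$. The user knows $\lambda$.

\subsection{The Menu Protocol}\label{sec:menu}

Fix a test length $1\le n\le T/2$. Let $T'=T-n$ and $B=\ln(T|\Pi|)$.

A \emph{contract} $(\pi,m)$ governs the last $T'$ tasks. The user gives up exactly $m$ of them, and these are closed using $\pi$. The others are deferred. She decides on each task after seeing $c_t$, unless the quota leaves her no choice. Let $H(m)$ be the least expected sum of $u_t$ over the tasks she keeps, and let
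\[
v(m)=H(m)+m\lambda-H(0)\in[0,T'],\qquad m=0,\dots,T'.
\]
This is her cost of giving up $m$ tasks to the yardstick. It depends only on $G$ and $p$.

\paragraph{Report.} At date 0 she reports numbers $\hat v(m)\in[0,T']$. With probability $1/T$ the protocol then announces a \emph{calibration run}, which has no reviews and reveals no signals. It defers the first $n$ tasks, draws $m$ uniformly, and imposes friction $\hat v(m)^2/(2T')$. With probability $\hat v(m)/T'$ it defers all remaining tasks, and otherwise it imposes the contract $(d,m)$. If there is no calibration run, the protocol proceeds as follows.

\paragraph{Test.} In each of the first $n$ periods, she either has the task closed with an action of her choice, or bears friction $1/T$ and has it deferred. No signals are revealed.

\paragraph{Menu.} After period $n$ the protocol reveals $x_1,\dots,x_n$ and holds a review. Suppose $k$ tasks were opened. Let $\hat D_\pi$ be the average of $\ell(\pi(x_t),z_t)-\ell(d,z_t)$ over these tasks, and let $w(k)=4\sqrt{B/k}$. If $k=0$, set $\hat D_\pi=0$ and $w(0)=1$. The \emph{score} of $(\pi,m)$ is $\hat v(m)+m\hat D_\pi$. She may choose any contract whose score is within $2T'w(k)$ of the lowest score. From then on, each signal is revealed at the end of its period, and a review follows.

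\subsection{The Staged Protocol}\label{sec:staged}

The second protocol is for a single rule $\pi$ and a constant private cost $c<\sigma$. The gain from delegating one task is $\Delta(Q)=c-L(Q)$. With $s=\lambda-c\in(0,1]$, we have $\Delta(Q)=\E_Q[\ell(d,a)-\ell(\pi(x),a)]-s$.

Fix block lengths $n_1,\dots,n_K$ with $n_{k+1}=2n_k$ for $k<K$ and $n_K\le T/4$. Let $n_{K+1}=T-1-(n_1+\dots+n_K)$. For $k\le K$, define
\[
w_k=8\sqrt{\frac{\ln T}{n_k}},\qquad
\phi_k=\begin{cases}3w_k&\text{if }k<K,\\0&\text{if }k=K,\end{cases}\qquad
F_k=\sum_{j=k}^{K}n_{j+1}\phi_j .
\]

\paragraph{Report.} At date 0 the user reports $\hat s\in[0,1]$ and bears friction $\hat s^2/2$. The first task is deferred with probability $\hat s$ and is otherwise closed with $d$. Its signal is never used or revealed.

\paragraph{Blocks.} The $n_k$ tasks of block $k$ are all deferred. Their signals are revealed together at the end of the block, which is review $k$. Let $\hat\Delta_k$ be the average of $\ell(d,z_t)-\ell(\pi(x_t),z_t)$ over this block alone, minus $\hat s$.

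\paragraph{Handover.} At review $k$, a handover is forbidden if $\hat\Delta_k<\phi_k-w_k$, compulsory if $\hat\Delta_k>\phi_k+w_k$, and left to the user otherwise. At a handover she bears friction $F_k$, and all remaining tasks are closed using $\pi$. If there is no handover by review $K$, the last $n_{K+1}$ tasks are deferred with no further messages.

\medskip
The fee $F_k$ falls by $\phi_k$ for each task of the next block. So a user who knew $\Delta$ would want a handover at review $k$ only if $\Delta\ge\phi_k$, and then the test would almost certainly allow it.

\section{Main Results}

\subsection{Prompt Feedback Fails}

Example~\ref{ex:binary} suggests asking the user to decide first and showing her the proposal afterwards. We show that this is not enough.

In the \emph{stakes environment}, an action is a pair $(b,j)\in\{0,1\}^2$, where $b$ is the main decision and $j$ marks high stakes. If the ideal action is $(b,j)$, then a wrong main decision costs $(1+j)/2$. A correct main decision with the wrong mark costs $\kappa=1/256$. The only rule is $\pi(x)=(x,0)$, where $x\in\{0,1\}$. Under the law $P^\gamma$, the coordinates $b$ and $j$ are independent fair coins. Given $(b,j)$, the signal differs from $b$ with probability $1/4+\gamma$ if $j=1$ and $1/4-\gamma$ if $j=0$. So $\gamma$ measures how strongly the AI's errors are concentrated on important tasks.

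\begin{theorem}\label{thm:prompt}
In the stakes environment, consider a dogmatic user with constant attention cost $7/32$ and belief $P^{1/16}$. Under every prompt protocol, her regret is at least $T/1600$ for one of the two truths $P^{1/16}$ and $P^{3/16}$.
\end{theorem}

Under the first truth the user is right, and she should delegate everything. Under the second she is wrong, and she should delegate nothing. A prompt protocol must either deny the correct user a fixed share of the AI's value, or leave the mistaken user worse off than with no AI by a fixed amount per task. This is so even though the designer knows her cost and her belief.

To protect the mistaken user, the protocol must respond to unfavorable comparisons with more deferral. She regards deferral as a cost, so she wants the comparisons to look favorable. By mislabeling the stakes she can, at a small cost, shift the next comparison in the direction opposite to the one in which the truth shifts it. Any response that is weak enough to keep her from doing so is too weak to protect her. Promptness matters because she then knows the state of the test, and the protocol must respect this constraint one comparison at a time.

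\subsection{Delayed Feedback Neutralizes Every Misperception of the AI}

Let $g=G([0,\sigma-2/T])$ be the share of tasks on which attention is worthwhile by a small margin.

\begin{theorem}\label{thm:menu}
For every $P$, every $G$ with $g>0$, and every rational user, the menu protocol has regret at most
\[
C\left(n+T\sqrt{\frac{\ln(T|\Pi|)}{g\,n}}\right).
\]
With $n$ of order $T^{2/3}\ln^{1/3}(T|\Pi|)$, the regret is $O\big(g^{-1/2}\,T^{2/3}\ln^{1/3}(T|\Pi|)\big)$.
\end{theorem}

The bound does not depend on the belief. The user may overrate the AI or underrate it, and she may be wrong about which rule suits her. In each case her average cost converges to that of a user who knows the truth. The protocol differs from a prompt one only in holding back the signals during the test (and in the rare calibration run).

The mistaken user of Theorem~\ref{thm:prompt} now cooperates because she expects to be proved right. By the time she sees otherwise, the test is over. The quota then settles how much she delegates, and she still uses her private costs to decide which tasks to give up.

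\subsection{Optimal Regret Requires Friction}

Now take a single rule and a constant private cost $c$. Define the \emph{waste} of a protocol for a given user and truth as
\[
\E_P[\text{total cost}]-c\,\E_P[N]-L(P)\,\E_P[T-N].
\]
Waste is zero if each task is either done correctly by the user or done by the AI, with no friction. It counts friction and also deliberate errors by either party. Let
\[
\mathcal R(T,W)=\min\big\{T^{2/3},\ \max\{T/W,\ \sqrt T\}\big\}.
\]

\begin{theorem}\label{thm:frontier}
Let $W\ge2$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Some staged protocol has waste at most $W$ and regret $O(\mathcal R(T,W)\ln T)$ for every truth and every rational user with $c\le\sigma-1/T$. With $n_1=1$ and $n_K>T/8$, the regret is $O(\sqrt{T\ln T})$.
\item In the binary environment, suppose a protocol has waste at most $W$ for the dogmatic user who has cost $1/4$ and correctly believes $P_{1/8}$. Then some dogmatic user with $c\le1/4$ has regret at least $\mathcal R(T,W)/1050$ under some truth.
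\end{enumerate}
\end{theorem}

Waste below $T^{1/3}$ does not improve on the rate $T^{2/3}$. From there to $\sqrt T$, the product of regret and waste is about $T$. At the optimal rate, waste is of the same order as regret, up to a logarithmic factor.

The reason is that a good protocol tests close cases for a long time and clear cases only briefly. A user who thinks that the AI is slightly better than she is would like the brief test. She can get it by overstating her attention cost, and if she is mistaken she is then harmed. Since she and the designer have the same objective and there is no money, the brief test must be made unattractive by waste. Otherwise everyone must be tested at length.

\subsection{Robustness}\label{sec:robust}

The user's knowledge of her own tastes need not be exact.

\begin{proposition}\label{prop:approx}
Theorem~\ref{thm:menu} remains true if the user's beliefs are supported on $\Q(\hat p)$, where $\int(dp/d\hat p-1)^2\,d\hat p\le1/n$, and $g$ is computed from $\hat p$.
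\end{proposition}

Nor does protection against over-delegation require her to surrender control. In the \emph{revocable} staged protocol, a handover is never compulsory. After a handover she may take back any task in stage 1 and have it deferred, each signal is revealed at the end of its period, and a review follows. Only the lottery over the first task is binding.

\begin{proposition}\label{prop:revocable}
Let $n_1=1$ and $n_K>T/8$. Under the revocable staged protocol, every rational user with $c\le\sigma-1/T$ has expected cost at most $cT+O(\sqrt{T\ln T})$. If her beliefs are always supported on laws $Q$ with $L(Q)\le L(P)$, her regret is $O(\sqrt{T\ln T})$.
\end{proposition}

Thus no user does much worse than with no AI, and a user who overrates the AI does nearly as well as one who knows the truth.

\subsection{Limits}

Neither assumption of Theorem~\ref{thm:menu} can be dropped, and its exponent cannot be improved.

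\begin{proposition}\label{prop:limits}
Each of the following holds for every protocol.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item In the binary environment with constant $c>\sigma$, some dogmatic user has regret at least $T/4-o(1)$.
\item In the binary environment with constant $c\in(0,\sigma)$, some dogmatic user who is wrong about $p$ has regret at least $(1/2-c)T-o(1)$.
\item In an environment with two rules and constant $c=\sigma-1/8$, every strategy of the user has regret at least $T^{2/3}/300$ under some truth.
\end{enumerate}
\end{proposition}

Part (c) applies to any strategy, and so does the $\sqrt T$ bound in the proof of Theorem~\ref{thm:frontier}(b). In both settings, therefore, arbitrary misperception and hidden attention raise the optimal regret by at most a logarithmic factor, relative to a user who does not know $P$ but follows instructions.

\section{Concluding Discussion}

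Within our model, the three questions of \citet{HSX} have the following answers. Misperception can persist, because a user who trusts the AI has no reason to check it. It need not be corrected for its harm to be removed, and prompt feedback meant to correct it can defeat the test that protects her. An AI should defer, and it should do so in batches during which its own proposals stay hidden. To reach the best rate, it must also make early handover costly.

The results have limits. They are uniform over beliefs, so the lower bounds come from users who are very confident; a patient user with a fixed open-minded prior may eventually experiment on her own. The tasks are independent and identically distributed. The user has no unrestricted AI to turn to, which a confident user would prefer. We have not tried to make the constants small.

Several questions remain open. Is $\tilde O(\sqrt T)$ attainable with one rule when attention costs vary privately across tasks? How short can the delay in feedback be? Can an optimistic user who never finds attention worthwhile be protected? Finally, Theorems~\ref{thm:prompt} and~\ref{thm:menu} suggest an experiment: confident subjects should shade their decisions toward the AI more when they can watch it fail a test than when the results are withheld.

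\appendix
\section{Proofs}

We use three standard inequalities. By Hoeffding's inequality, the mean of $k$ independent variables in $[-1,1]$ is more than $w$ from its expectation with probability at most $2e^{-kw^2/2}$. By Pinsker's inequality, $\mathrm{TV}^2\le\mathrm{KL}/2$. For Bernoulli laws, $\mathrm{kl}(q,q')\le(q-q')^2/(q'(1-q'))$.

The \emph{transcript} consists of all signals, messages and attention decisions, together with the ideal actions of attended tasks. Suppose two laws have the same signal marginal, and the divergence between their conditional laws of $a$ is $D$ at every signal. By the chain rule, the divergence between their transcripts under a fixed strategy is $D\cdot\E[N]$, with the expectation taken under the first law.

Finally, take $k$ tasks and let $\Lambda=\sum\ell(z_t,a_t)$ over them. By \eqref{eq:reg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:shift}
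\Big|\frac1k\sum\big[\ell(\pi(x_t),z_t)-\ell(d,z_t)\big]-\frac1k\sum\big[\ell(\pi(x_t),a_t)-\ell(d,a_t)\big]\Big|\le2M\sqrt{\Lambda/k}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:prompt}}

\begin{proof}
Let $Q=P^{1/16}$, $P=P^{3/16}$, $\bar Q=P^{-1/16}$ and $c=14/64$. For $a=(b,j)$, write $\bar a=(b,1-j)$. We record three facts.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Under $P^\gamma$ the signal is a fair coin. Given either signal, every action has expected loss at least $3/16+\gamma/4$. Also $L(P^\gamma)\le3/16+\gamma/4+\kappa$ and $\sigma\ge3/8$. The first bound equals $13/64$ under $Q$ and $15/64$ under $P$.
\item If $(x,a)\sim Q$, then $(x,\bar a)\sim\bar Q$. Moreover $P=2Q-\bar Q$ and $\bar Q\le5P$.
\item For all $z$ and $a$, $\ell(z,a)\le2\ell(z,\bar a)+\kappa$. Indeed, if the main decision is wrong then $\ell(z,\bar a)\ge1/2$, and otherwise $\ell(z,a)\le\kappa$.
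\end{enumerate}
Suppose the regret is at most $R$ under both $Q$ and $P$. Let $h$ be the user's history at the start of period $t$, and let $V_t$ be her expected remaining cost under $Q$ given $h$, with $V_{T+1}=0$. Since $P$ and $Q$ have full support on a finite set, the $V_t$ are integrable under $P$ as well.

\emph{Step 1: hidden variables.} The likelihood ratio between $P$ and $Q$ of the past transcript and the protocol's random draws is the product of $P(x_i,a_i)/Q(x_i,a_i)$ over attended tasks $i<t$. By promptness this is a function of $h$. So everything that the protocol knows and the user does not has the same conditional law given $h$ under $P$ and under $Q$.

\emph{Step 2: a deviation.} Fix $h$, and let $I$ indicate attention in period $t$. Suppose that the signal is $x$ and that, if she attends, she follows her strategy as though she had seen $a'$. Taking expectations over the hidden variables and all randomization, define
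\begin{align*}
\psi(x,a')&=\E[\text{friction in period }t+cI+V_{t+1}],\\
\ell_0(x,a)&=\E[(1-I)\,\ell(z_t,a)],\qquad \ell_1(x,a',a)=\E[I\,\ell(z_t,a)],
\end{align*}
where $V_{t+1}$ is evaluated at the history that records $a'$. By Step 1, these functions and the probability $q=\Pr(I=1\mid h)$ are the same under $P$ and $Q$. We have
\[
V_t=\E_Q\psi+\E_Q\ell_0+\E_Q\ell_1(x,a,a)\ \ge\ \E_Q\psi+\E_Q\ell_0 .
\]
She could instead act, now and later, as though she had seen $\bar a_t$ in this period. Since $x_t$ is revealed whenever she attends, her continuation cost is then $V_{t+1}$ at the altered history. This deviation gains at most $\epsilon$, so by (ii),
\[
V_t-\epsilon\le\E_{\bar Q}\psi+\E_Q\ell_0+\E_Q\ell_1(x,\bar a,a).
\]
Combining the two displays with $P=2Q-\bar Q$ gives
\begin{equation}\label{eq:linear}
\E_P\psi\le V_t-\E_Q\ell_0+\E_Q\ell_1(x,\bar a,a)+\epsilon .
\end{equation}

\emph{Step 3: drift under the truth.} By (i), $\E_Q\ell_0\ge\frac{13}{64}(1-q)$. By (iii) and (ii),
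\[
\E_Q\ell_1(x,\bar a,a)\le2\,\E_{\bar Q}\ell_1(x,a,a)+\kappa q\le10\,\E_P\ell_1(x,a,a)+\kappa q .
\]
Also $\E_P\psi\ge cq+\E_P[V_{t+1}\mid h]$. Substituting into \eqref{eq:linear},
\[
\E_P[V_{t+1}\mid h]\le V_t-\tfrac{13}{64}-\tfrac{3}{256}\,q+10\,\E_P[I\,\ell(z_t,a_t)\mid h]+\epsilon .
\]
Let $\Lambda$ be the total loss on attended tasks. Take expectations under $P$ and sum over $t$. Date-0 messages have the same law under $P$ and $Q$, so the regret bound under $Q$ gives $\E_PV_1\le(13/64+\kappa)T+R$. Hence
\begin{equation}\label{eq:few}
\tfrac{3}{256}\,\E_P[N]\le\tfrac{1}{256}T+R+10\,\E_P[\Lambda]+T\epsilon .
\end{equation}

\emph{Step 4: conclusion.} Under $P$ the benchmark is $cT$, and each unattended task costs at least $c+1/64$ in expectation. So $R\ge\E_P[\Lambda]+\E_P[T-N]/64$. Thus $\E_P[\Lambda]\le R$ and $\E_P[N]\ge T-64R$. Substituting into \eqref{eq:few} gives $T/128\le11.75\,R+T^{-2}$, so $R\ge T/1600$ for large $T$.
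\end{proof}

\subsection{Proof of Theorem~\ref{thm:menu}}

\begin{proof}
Let $D_\pi(Q)=L_\pi(Q)-\lambda$. The user decides whether to give up a task before she sees anything about it. So under $Q$, the least expected cost of the contract $(\pi,m)$ is
\[
C_Q(\pi,m)=H(m)+mL_\pi(Q)=H(0)+v(m)+mD_\pi(Q)\in[0,T'] .
\]
It is attained by a way of using the quota that does not depend on $Q$.

Call a test task \emph{cheap} if $c_t\le\sigma-2/T$. A \emph{fault} is a cheap task that she closes, or a task that she opens without attending. Let $Z$ be the number of faults. Let $\Lambda$ be the total loss on opened test tasks, and $\Lambda'$ the total loss on attended test tasks. Expectations of these variables are conditional on there being no calibration run. Write $\|\cdot\|$ for the maximum norm.

\emph{Step 1: sampling error.} Let $D^\circ_\pi$ be defined like $\hat D_\pi$, with $a_t$ in place of $z_t$. Under any plan and any $Q$, the successive opened tasks are independent draws from $Q$, since each is opened unseen. Apply Hoeffding's inequality to the first $k$ of them, for each $k\le n$ and each $\pi$. It follows that the event
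\[
\mathcal E=\{\,|D^\circ_\pi-D_\pi(Q)|\le w(k)\text{ for all }\pi\,\}
\]
has probability at least $1-2T^{-7}$. (It holds trivially when $k=0$.)

\emph{Step 2: the user is almost honest.} Let $\alpha$ be her plan at date 0. Define a plan $\alpha'$ that runs a private simulation of $\alpha$ on the same tasks and behaves as follows.
\begin{itemize}[itemsep=0pt]
\item It reports $v$, and it plays optimally in a calibration run.
\item It opens a test task if the task is cheap or if $\alpha$ would attend to it. It then attends and enters $a_t$. It closes every other test task with the best default action.
\item It chooses the contract that $\alpha$ would choose if that contract is on its own menu, and a contract of lowest score otherwise. It then uses the quota optimally.
\end{itemize}
The simulation is feasible because $\alpha'$ observes everything that $\alpha$ would observe. Fix any $Q\in\Q(p)$ and compare the two plans.

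In a calibration run with draw $m$, the least expected cost after a report $\hat v$ is
\[
n\E[u_t]+H(0)+\frac{\hat v(m)^2}{2T'}+\Big(1-\frac{\hat v(m)}{T'}\Big)v(m).
\]
This exceeds its value at $\hat v=v$ by $(\hat v(m)-v(m))^2/(2T')$. Accounting for the probabilities of the run and of $m$, plan $\alpha'$ saves at least $\E\|\hat v-v\|^2/(2T^3)$.

In the test, $\alpha'$ saves $\ell(z_t,a_t)$ on each task to which $\alpha$ attends. If $\alpha$ closes a cheap task, its expected cost is at least $\sigma$, while $\alpha'$ pays $c_t+1/T\le\sigma-1/T$. If $\alpha$ opens a task without attending, its expected cost is at least $\sigma+1/T$, while $\alpha'$ pays at most $\sigma$. On the remaining tasks $\alpha'$ does no worse. So $\alpha'$ saves at least $\E[Z/T+\Lambda']$.

On the event $\mathcal E$ for $\alpha'$, each of its scores is within $T'w(k)$ of $C_Q-H(0)$. A contract that is off its menu therefore costs more than a contract of lowest score. So the contract of $\alpha'$ costs no more than that of $\alpha$, except with probability $2T^{-7}$, in which case it costs at most $T$ more.

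Now observe that the joint law of $\hat v$, $Z$, $\Lambda$ and $\Lambda'$ is the same for all $Q\in\Q(p)$, including $P$, because no signal is revealed or used during the test. Averaging the comparison over her belief and using her rationality,
\[
\frac{\E\|\hat v-v\|^2}{2T^3}+\Big(1-\frac1T\Big)\E\Big[\frac ZT+\Lambda'\Big]\le\epsilon+2T^{-6}\le2T^{-3}.
\]
Since $\Lambda\le\Lambda'+Z$, we obtain the following bounds \emph{under the truth}:
\begin{equation}\label{eq:honest}
\E\|\hat v-v\|\le2,\qquad\E[Z]\le4T^{-2},\qquad\E[\Lambda]\le8T^{-2}.
\end{equation}

\emph{Step 3: the quota is used well.} Let $J_t(i)$ be the least expected cost of the tasks she keeps from period $t$ on, when $i$ tasks must still be given up. Define the \emph{gap} in period $t$ as the expected cost of task $t$ if it is kept, plus the expected value of $J_{t+1}$ at the new quota, minus $J_t(i)$. Gaps are nonnegative. Under any $Q$, the expected remaining cost of a plan is $iL_\pi(Q)+J_t(i)$ plus the sum of its expected gaps, and a plan with zero gaps is available. So the expected gap in the period after a review is at most $\epsilon$. That gap depends only on $G$ and $p$, and a review precedes each of these periods. Hence her true expected cost under the chosen contract exceeds the expectation of $C_P(\pi,m)$ by at most $T\epsilon$.

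\emph{Step 4: regret.} On $\mathcal E$, by \eqref{eq:shift}, every score is within
\[
Y=\|\hat v-v\|+T'w(k)+2MT'\sqrt\Lambda
\]
of $C_P-H(0)$. So every contract on the menu has $C_P\le\min C_P+2Y+2T'w(k)$. By \eqref{eq:honest}, $\E[Y]\le2+6M+T\,\E[w(k)]$.

For all $k\ge0$ we have $w(k)\le4\sqrt B$ and $w(k)\le4\sqrt{2B/(k+1)}$. If $Z=0$, then $k$ is at least the number $k_0$ of cheap tasks. This number is binomial with parameters $n$ and $g$, so $\E[1/(k_0+1)]\le1/(gn)$. By Jensen's inequality,
\[
\E[w(k)]\le4\sqrt{2B/(gn)}+4\sqrt B\,\Pr(Z\ge1).
\]

It remains to bound $\min C_P$. Let $L^*=\min_\pi L_\pi(P)$, and let $m$ be an integer nearest to $T'\Pr(u_t>L^*)$. Suppose she gives up a task exactly when $u_t>L^*$, until the quota forces her choices. The number of departures from this threshold rule is $|m'-m|$, where $m'$ is the number of the $T'$ tasks with $u_t>L^*$. Each departure costs at most 1, and $\E|m'-m|\le(\sqrt T+1)/2$. So $\min C_P\le T'\E[\min\{u_t,L^*\}]+\sqrt T$.

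The test costs at most $3n$. The calibration run and the complement of $\mathcal E$ contribute $O(1)$. Since $M\le\sqrt T\le T/\sqrt n$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frontier}(a)}

Summing a geometric series gives $F_1\le116\sqrt{n_K\ln T}\le T$, and $F_1=0$ if $K=1$. Let $\tau$ be the review at which the handover occurs, with $\tau=K+1$ and $F_{K+1}=0$ if there is none. Let $S_k=n_1+\dots+n_k$, and define
\begin{equation}\label{eq:Gamma}
\Gamma_k=S_k\Delta+F_k,\qquad\text{so that}\qquad\Gamma_{k+1}-\Gamma_k=n_{k+1}(\Delta-\phi_k).
\end{equation}
Any two of the $\Gamma_k$ differ by at most $2T$.

The \emph{excess} on a deferred task is its attention cost plus its loss, minus $c$. It equals the loss if she attends. If she does not, its conditional expectation is at least $\sigma-c>0$. Whether a task is deferred is settled before the task is drawn. So under any plan and any $Q\in\Q(p)$, with $\Delta=\Delta(Q)$, the expected total cost is
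\begin{equation}\label{eq:account}
\lambda-\frac{s^2}2+\frac{\E(\hat s-s)^2}2+(T-1)L(Q)+\E[\Gamma_\tau]+\E[\text{total excess}].
\end{equation}
The first three terms are the expected cost of period 1 apart from its excess. The same formula, less sunk costs, holds from any review on.

\begin{lemma}\label{lem:honest}
Fix date 0, or a review at which $|\hat s-s|\le T^{-1/2}$. Let $X$ be the expected excess on the tasks deferred before the next review, or before the end if there is no further review. At date 0, add $\E(\hat s-s)^2/2$ to $X$. Then $X$ is the same under every law in $\Q(p)$, and $X\le2T^{-3}$.
\end{lemma}

\begin{proof}
No signal is revealed or used before the next review, which proves the first claim.

Let $\alpha$ be her plan, and let $\tau$ be its handover index. Define a plan $\alpha'$ as follows. At date 0 it reports $s$; at a review it makes the same current choice as $\alpha$. It attends to every deferred task and enters $a_t$. It simulates $\alpha$ on the same tasks, and whenever it has a choice at a later review $k$, it chooses a handover if and only if $\tau\le k$. This is feasible, because $\alpha'$ has seen all signals and ideal actions of the blocks so far. Period 1 can be simulated with private draws, since $x_1$ is never used. Let $\tau'$ be the handover index of $\alpha'$.

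Fix $Q$. By Hoeffding's inequality and $T^{-1/2}\le w_k/2$, with probability at least $1-2T^{-7}$ the statistics of $\alpha'$ satisfy $|\hat\Delta_k-\Delta|\le w_k$ at all later reviews. On this event $\Gamma_{\tau'}\le\Gamma_\tau$, for the following reasons.
\begin{itemize}[itemsep=0pt]
\item If $\tau'>\tau$, a handover was forbidden at every review $k$ with $\tau\le k<\tau'$. So $\Delta<\phi_k$ at each of them, and \eqref{eq:Gamma} applies.
\item If $\tau'<\tau$, the handover at $\tau'$ was compulsory. So $\Delta>\phi_{\tau'}\ge\phi_k$ for all $k\ge\tau'$, and \eqref{eq:Gamma} applies again.
\end{itemize}
Plan $\alpha'$ has no excess. By \eqref{eq:account}, it saves at least $X-4T^{-6}$ under every $Q$. Rationality gives $X\le\epsilon+4T^{-6}\le2T^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}(a)]
From now on, all probabilities are under $P$, and $\Delta=\Delta(P)$. By the lemma and Markov's inequality, $|\hat s-s|>T^{-1/2}$ with probability at most $4T^{-2}$.

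Consider a stretch of tasks covered by the lemma. Let $\Lambda$ be the total loss on its deferred tasks, and let $U$ be the number of these that are unattended. The expected excess is $\E\Lambda-c\,\E U$, and $\E\Lambda\ge\sigma\,\E U$. Hence $X\ge(1-c/\sigma)\E\Lambda\ge\E\Lambda/T$, so
\begin{equation}\label{eq:smallloss}
\E\Lambda\le2T^{-2}.
\end{equation}
By \eqref{eq:shift}, her entries in block $k$ move $\hat\Delta_k$ by more than $w_k$ only if $\Lambda>16\ln T/M^2$. Since $M^2\le T$, this has probability at most $1/(8T\ln T)$. There are at most $\log_2T$ blocks. Adding the sampling error, we find that with probability $1-O(1/T)$,
\begin{equation}\label{eq:good}
|\hat\Delta_k-\Delta|\le2w_k\quad\text{at every review that is reached.}
\end{equation}

The total expected excess is $O(1)$. By \eqref{eq:account}, the regret is therefore at most $O(1)$ plus the expectation of $\Gamma_\tau-(T-1)\min\{\Delta,0\}$. The failure of \eqref{eq:good} contributes $O(1)$. When \eqref{eq:good} holds, a handover at review $k$ implies $\Delta\ge\phi_k-3w_k$, and its absence implies $\Delta\le\phi_k+3w_k$. There are two cases.
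\begin{itemize}[itemsep=0pt]
\item Suppose $\Delta<0$. Then $\tau\ge K$, and $\tau=K$ requires $|\Delta|\le3w_K$. The expression is at most $3w_KT$.
\item Suppose $\Delta\ge0$. The expression is at most $S_\tau\Delta+F_1$. If $\tau=1$, then $S_\tau\Delta\le n_1$. If $2\le\tau\le K$, then $S_\tau\Delta\le4n_{\tau-1}\cdot6w_{\tau-1}\le192\sqrt{n_K\ln T}$. If $\tau=K+1$, then $S_\tau\Delta\le3w_KT$.
\end{itemize}
Since $\sqrt{n_K}\le T/\sqrt{n_K}$, we conclude that
\begin{equation}\label{eq:stagedbound}
\text{regret}=O\big(n_1+T\sqrt{\ln T/n_K}\big).
\end{equation}

The waste is at most $3/2$ in period 1, plus the fee, plus the expected loss on later deferred tasks. By \eqref{eq:smallloss}, it is at most $F_1+2$.

Finally we choose the blocks. With $K=1$ and $n_1=\lceil T^{2/3}\ln^{1/3}T\rceil$, the waste is at most 2 and the regret is $O(T^{2/3}\ln^{1/3}T)$. This settles the case $W<4$. For $W\ge4$ we may also take $n_1=1$ and the largest $K$ with $n_K\le T/4$ and $F_1\le W-2$. Then either $n_K>T/8$ or $116\sqrt{2n_K\ln T}>W/2$. By \eqref{eq:stagedbound}, the regret is $O(\sqrt{T\ln T}+T\ln T/W)$. The better of the two choices gives the claim.
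\end{proof}

\subsection{Proof of Theorem~\ref{thm:frontier}(b)}

\begin{proof}
Let $R>0$ bound the regret of all dogmatic users with belief $P_{1/8}$ and cost in $[1/8,1/4]$, under all truths $P_\eta$ with $\eta\in[1/8,3/8]$. If $R>T/128$ we are done. Otherwise let $\delta=16R/T\le1/8$. User 1 has cost $1/8+\delta$ and user 2 has cost $1/4$.

Under $P_\eta$ with $\eta\le1/2$, an unattended task has conditional expected loss at least $\eta$. So waste is nonnegative. Given the strategy, it also does not depend on the user's cost. Let $N_i$ and $W_i$ be the expected number of attended tasks and the waste of user $i$ under $P_{1/8}$.

\emph{User 1 must be tested at length.} Her regret under $P_{1/8}$ is at least $\delta N_1$, so $N_1\le T/16$. Her regret under $P_{1/8+2\delta}$ is at least $\delta\,\E[T-N]$, so $\E[N]\ge15T/16$ there. She uses the same strategy under both truths. The two laws of the transcript are thus at total variation distance at least $7/8$. Pinsker's inequality gives
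\[
2(7/8)^2\le N_1\cdot\mathrm{kl}(1/8,\,1/8+2\delta)\le37\delta^2N_1 .
\]
Hence $\delta N_1\ge1/(25\delta)=T/(400R)$. Since $\delta N_1\le R$, we get $R\ge\sqrt T/20$.

\emph{User 1 can imitate user 2.} The regret of user 2 under $P_{1/8}$ is at least $N_2/8$, so $N_2\le8R$. User 1 expects her own strategy to cost $T/8+\delta N_1+W_1$, and that of user 2 to cost $T/8+\delta N_2+W_2$. Therefore
\[
W+\epsilon\ge\delta N_1-\delta N_2\ge\frac{T}{400R}-\frac{128R^2}{T}.
\]
If $R\le T^{2/3}/50$, the right side is at least $T/(700R)$. Since $W+\epsilon\le3W/2$, it follows that $R\ge\min\{T^{2/3}/50,\ T/(1050W)\}$. Together with $R\ge\sqrt T/20$, this proves the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

\begin{proof}
Define $H$, $v$, $J$ and cheap tasks using $\hat p$. Step 2 of the proof of Theorem~\ref{thm:menu} gives \eqref{eq:honest} when $a_1,\dots,a_n$ are drawn from $\hat p$. The report does not depend on the tasks. The variables $Z$ and $\Lambda$ depend on them only through $a_1,\dots,a_n$. The likelihood ratio of $p^{\otimes n}$ to $\hat p^{\otimes n}$ has second moment at most $(1+1/n)^n\le e$. By the Cauchy--Schwarz inequality, under the truth $\Pr(Z\ge1)\le4/T$ and $\E\sqrt\Lambda\le5/T$. These bounds suffice for Step 4, and Step 1 holds under the truth as before.

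The expectations under $p$ and $\hat p$ of any function with values in $[0,1]$ differ by at most $n^{-1/2}$. So replacing $\hat p$ by $p$ changes $\lambda$, $\sigma$ and each gap in Step 3 by at most $n^{-1/2}$. This adds $O(T/\sqrt n)$ to the regret.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:revocable}}

\begin{proof}
Formula \eqref{eq:account} now has one more term: $\Delta$ times the expected number of tasks taken back. We first check Lemma~\ref{lem:honest}. Let $\alpha'$ be as before, except that after its own handover it takes back exactly the tasks that the simulated $\alpha$ takes back. No handover is compulsory, so $\tau'\ge\tau$. By review $\tau'$, plan $\alpha'$ has seen everything that $\alpha$ has seen, so the simulation is feasible. On the event that its statistics are accurate, $\Delta<\phi_k$ for $\tau\le k<\tau'$. Apart from the report and the excess, $\alpha'$ then costs at most
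\[
\sum_{k=\tau}^{\tau'-1}n_{k+1}\big(\max\{\Delta,0\}-\phi_k\big)\le0
\]
more than $\alpha$. So the lemma holds. It also holds at reviews after a handover, where $\alpha'$ differs from $\alpha$ only in having no excess. Hence the total expected excess is $O(1)$, and \eqref{eq:good} holds at the block reviews with probability $1-O(1/T)$.

Now let $\Delta=\Delta(P)$. When \eqref{eq:good} holds, a handover implies $\Delta\ge-3w_K$. So her expected cost is at most $cT+F_1+3w_KT+O(1)$, which is the first claim.

If $\Delta\le6w_K$, the second claim follows from the first. Otherwise, let $k$ be the first index with $\Delta>6w_k$. When \eqref{eq:good} holds and review $k$ is reached, a handover is allowed there. Every law $Q$ that she considers has $\Delta(Q)\ge\Delta$. By \eqref{eq:Gamma}, under each such law, continuing costs at least $3w_kn_{k+1}\ge1$ more than handing over for good. So she continues with probability at most $\epsilon$. Likewise, in each period after a handover she takes the task back with probability at most $\epsilon/\Delta$. Her regret is therefore at most $S_k\Delta+F_1+O(1)$. Either $k=1$ or $\Delta\le6w_{k-1}$, so this is $O(\sqrt{T\ln T})$.
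\end{proof}

\subsection{Proof of Proposition~\ref{prop:limits}}

\begin{proof}
(a) Let her believe $P_{1/2}$. Replacing attention by a private coin flip leaves the law of all messages unchanged and saves at least $c-1/2$ in expectation each time. So she attends at all with probability at most $\xi=\epsilon/(c-1/2)$. This probability is the same under every $P_\eta$. On the event $N=0$, transcripts have the same law under $P_0$ and $P_1$, and the losses under these two truths sum to 1 in each period. The two expected costs thus sum to at least $(1-\xi)T$. The two benchmarks sum to $T/2$.

(b) Let her believe that $x$ is a fair coin and that $a=0$ always. She expects to learn nothing from attention, so she attends at all with probability at most $\epsilon/c$. This probability is the same under the truth $P_{1/2}$, where each unattended task has expected loss $1/2$ and the benchmark is $cT$.

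(c) Let signals and actions be the integers modulo 4, and let every mistake cost 1. The rules are $x$ and $x+1$, and $c=5/8$. Let $\delta=T^{-1/3}\le1/16$. Under $P^\pm$, the signal is uniform, and $a=x$ with probability $1/2\pm\delta$; otherwise $a=x+1$. Then $\sigma=3/4$, and the benchmark is $1/2-\delta$ per task.

Fix a strategy, and suppose its regret is at most $R<T^{2/3}/300$ under both truths. Each attended task adds at least $1/8\ge2\delta$ to the regret, so $\E^+[N]\le8R$. Let $Y$ be the number of unattended tasks with $z_t=x_t$. The regret is at least $2\delta\,\E^+[T-Y]$ under $P^+$ and at least $2\delta\,\E^-[Y]$ under $P^-$. Adding these gives $R\ge\delta T(1-\mathrm{TV})$, where TV is the distance between the two laws of the transcript and actions. Their divergence is at most $8R\cdot17\delta^2<1/2$, so $\mathrm{TV}\le1/2$. Hence $R\ge T^{2/3}/2$, a contradiction.
\end{proof}

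\end{document}
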